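\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}

\title{A short proof of the nests in a den formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\zbar}{\overline{\mathbf z}}
\newcommand{\el}{{\mathsf e}}
\newcommand{\nubold}{{\boldsymbol \nu}}
\newcommand{\sigmabold}{{\boldsymbol \sigma}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
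\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
The `nests in a den' formula of Blasiak, Haiman, Morse, Pun and
Seelinger writes the polynomial part of a Catalanimal as a sum of LLT
polynomials over systems of nested lattice paths.  It is the identity
from which they deduced the Loehr-Warrington conjecture, and it
contains their shuffle theorem for paths under any line.

We give a short, elementary proof of the formula for all dens.  A
lattice point $(x,y)$ is recorded by the real exponent $y+px$, and
exponents are reordered by one explicit operator in two variables.
The argument needs no Hecke algebra, non-symmetric Hall-Littlewood
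polynomials, winding permutations or LLT series.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

\subsection{Background}
\label{ss:background}

The subject of this paper is the {\em nests in a den formula} of
Blasiak, Haiman, Morse, Pun and Seelinger \cite[Theorem~3.5.1]{Dens}.
It descends from the shuffle theorem, conjectured in \cite{HHLRU} and
proved by Carlsson and Mellit \cite{CM}, and from the rational version
of that theorem \cite{BGSX,Mellit}.  When a nest has one path, the
formula is the shuffle theorem for paths under any line \cite{Paths}.
For other dens, together with the results of \cite{Schiffmann}, it
yields the expression for $\nabla^{m}s_{\mu}$ conjectured by Loehr and
Warrington \cite{LW} and an $(m,n)$ extension of it.

Some of these consequences now have other proofs.  Kim and Oh obtained
the Loehr-Warrington formula for $\nabla s_{\mu}$ from identities for
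Macdonald polynomials \cite{KO1}, and later for $\nabla^{m}s_{\mu}$
from the compositional rational shuffle theorem \cite{KO2}.
D'Adderio, Interdonato, Iraci and Pagaria \cite{DIIP} treat the single
path case in the Dyck path algebra.  For a general den, the only proof
we know of is the original one.  It occupies \S\S 5--7 of \cite{Dens}
and builds on the theory of twisted non-symmetric Hall-Littlewood
polynomials developed in \cite{Paths}.

\subsection{Overview}
\label{ss:overview}

The formula, stated in full as Theorem~\ref{thm:main}, reads
\begin{equation}\label{e:preview}
H_{\pol}(\zz)=\sum_{\pi}t^{a(\pi)}q^{\dinv_{p}(\pi)}\,
\Gcal_{\nubold(\pi)}(\zz;q^{-1}).
\end{equation}
Here $H$ is the Catalanimal of a den with slope parameter $p$, the sum
is over the nests in the den, and $\Gcal_{\nubold(\pi)}$ is an LLT
polynomial.  We prove \eqref{e:preview} for every den.  From the
theory of symmetric functions we quote only the Weyl character
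formula, the classical Cauchy identity, and the standard description
\eqref{e:omega-G} of $\omega$ applied to an LLT polynomial.  The
applications of \eqref{e:preview} in \cite[\S 4]{Dens} are not
revisited.

\subsection{Method and outline}
\label{ss:method}

We keep the overall plan of \cite{Paths,Dens}.  A Pieri rule exhibits
LLT polynomials as matrix coefficients, a dual basis turns these into
constant terms, and a Cauchy identity sums the constant terms over all
nests.  What changes is the construction of the bases and the proof of
their properties.

We give the lattice point $(x,y)$ the {\em height} $y+px$, and use
heights as exponents.  To a finite set $A$ of heights we attach a
function $E_{A}$, by writing $A$ in decreasing order, sorting it by
$x$-coordinate with the operator \eqref{e:tau}, and antisymmetrizing.
This shortens the proof in three places.
\begin{enumerate}
\item The operator is self-adjoint, and up to a scalar it exchanges
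two exponents, modulo terms of smaller Euclidean norm.  These two
facts give orthogonality and the Pieri rule (\S\ref{s:exchange}).
They also show that the order of sorting is irrelevant, so no braid
relation or Hecke algebra is needed, and no non-symmetric theory has
to come first.
\item The sequence of lemmas on almost decreasing weights in
\cite[\S 6.1]{Dens} is replaced by one choice of sorting order
(Lemma~\ref{lem:remove}).  The inequalities defining a den are exactly
the hypotheses of the resulting Cauchy identity (\S\ref{s:Cauchy}).
\item Passing from one vertical line to the next adds $p$ to all
heights, which multiplies $E_{A}$ by a monomial.  This observation
replaces the twists and the winding identity of \cite[\S 6.2]{Dens}.
\end{enumerate}
Sections \ref{s:Catalanimals} and \ref{s:nests} give the definitions
and the statement, and \S\ref{s:proof} assembles the proof.

Several ingredients are borrowed.  The parameterization of nests, the
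count of inversions in \S\ref{ss:proof}, and the idea of proving a
Cauchy identity by a reproducing kernel followed by specialization all
come from \cite{Dens}; we include complete proofs.  Demazure-Lusztig
type operators on monomials with real exponents were studied by Sahi,
Stokman and Venkateswaran \cite{SSV}.  Our exchange formulas are a
variant of the $q$-wedge straightening rule of Kashiwara, Miwa and
Stern \cite{KMS}, which underlies the definition of LLT polynomials in
\cite{LLT}.  Deducing orthogonality from triangularity on both sides
is a classical device, as in \cite{MacRoots}, and tableaux for LLT
polynomials are read as motions of colored particles in
\cite{ABW,CGKM}.

\section{Catalanimals and constant terms}
\label{s:Catalanimals}

\subsection{Conventions}
\label{ss:conventions}

Our notation for symmetric functions is that of \cite{Macdonald},
except that the elementary symmetric functions are written $\el_{m}$.
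The Hall inner product is $\langle-,-\rangle$, and we put
$\Omega[\sum u_{i}-\sum v_{i}]=\prod(1-v_{i})/\prod(1-u_{i})$, where
the $u_{i},v_{i}$ are monomials and an alphabet stands for the sum of
its letters.

Let $\zz=z_{1},\dots,z_{l}$.  Monomials $\zz^{a}$ may have any exponent
$a\in\RR^{l}$.  A bar inverts these variables and leaves $q,t$ alone.
We write $\langle\zz^{a}\rangle f$ for a coefficient of $f$, and
$\CT f=\langle\zz^{0}\rangle f$.  Factors such as $(1-q\zz^{a})^{-1}$
and $(1-t\zz^{a})^{-1}$ are expanded as power series in $q$ and $t$.
Each coefficient of such a series is a finite sum of monomials, so
$\CT$ is defined and is unchanged by permuting the variables.

Let $R_{+}=\{\varepsilon_{i}-\varepsilon_{j}\mid i<j\}$ be the set of
positive roots of $\GL_{l}$.  A sequence $\nn=(n_{0},\dots,n_{h})$ of
non-negative integers with sum $l$ cuts $\zz$ into consecutive blocks
$Z_{0},\dots,Z_{h}$ of these sizes.  Let $S_{\nn}$ be the group of
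permutations preserving each block, $R_{+}(\nn)$ the set of positive
roots with both indices in one block, and
$\Alt=\sum_{w\in S_{\nn}}\sgn(w)\,w$.  Put
\[
\Din=\prod_{\alpha\in R_{+}(\nn)}\frac{1-\zz^{\alpha}}{1-q\zz^{\alpha}},
\qquad
\Dout=\prod_{\alpha\in R_{+}\setminus R_{+}(\nn)}
\frac{1-\zz^{\alpha}}{1-q\zz^{\alpha}},
\qquad \Delta=\Din\Dout .
\]
The factor $\Dout$ is $S_{\nn}$ invariant.  For $S_{\nn}$ invariant
$f$, the coefficient in $f$ of the trivial character of
$\prod_{k}\GL_{n_{k}}$ is
\begin{equation}\label{e:integral}
\int f=\CT\Big(f\prod_{\alpha\in R_{+}(\nn)}(1-\zz^{\alpha})\Big)
=\frac{1}{|S_{\nn}|}\CT\big(f\,D\,\overline{D}\big).
\end{equation}
Here $D=\Alt\zz^{a}$ for any $a\in\RR^{l}$ that decreases in steps of
$1$ along each block.  The second equality follows from the
Vandermonde identity
$\zz^{a}\overline{D}=\prod_{\alpha\in R_{+}(\nn)}(1-\zz^{\alpha})$.

\subsection{Catalanimals}
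\label{ss:Catalanimals}

The {\em Catalanimal} \cite{Schiffmann} with root sets
$R_{q},R_{t},R_{qt}\subseteq R_{+}$ and weight $\beta\in\ZZ^{l}$ is
\[
H=\sigmabold(\Phi),\qquad
\Phi=\frac{\zz^{\beta}\prod_{\alpha\in R_{qt}}(1-qt\,\zz^{\alpha})}
{\prod_{\alpha\in R_{q}}(1-q\zz^{\alpha})
 \prod_{\alpha\in R_{t}}(1-t\zz^{\alpha})},
\]
where $\sigmabold(f)=\sum_{w\in S_{l}}
w\big(f/\prod_{\alpha\in R_{+}}(1-\zz^{-\alpha})\big)$ is applied term
by term.  Thus $H$ is an infinite combination $\sum c_{\mu}\chi_{\mu}$
of irreducible $\GL_{l}$ characters, and by Weyl's formula
$c_{\mu}=\CT\big(\overline{\chi_{\mu}}\,\Phi
\prod_{\alpha\in R_{+}}(1-\zz^{\alpha})\big)$.

Let $\Hcal(X)=\sum c_{\mu}s_{\mu}(X)$, summed over partitions with at
most $l$ parts.  The {\em polynomial part} of $H$ is
$H_{\pol}=\Hcal(z_{1},\dots,z_{l})$.  Since $s_{\mu}(\zbar)=0$ when
$\mu$ has more than $l$ parts, every symmetric function $f$ satisfies
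\begin{equation}\label{e:H-CT}
\langle\Hcal,f\rangle
=\CT\Big(f(\zbar)\,\Phi\prod_{\alpha\in R_{+}}(1-\zz^{\alpha})\Big).
\end{equation}

\section{Nests in a den formula}
\label{s:nests}

The definitions in this section are those of \cite[\S 3]{Dens},
expressed in terms of heights.

\subsection{Dens and nests}
\label{ss:dens}

\begin{defn}\label{def:den}
A {\em den} $(h,p,\dd,\ee)$ consists of an integer $h>0$, an
irrational number $p$, and integer sequences $\dd=(d_{0},\dots,d_{h})$
and $\ee=(e_{0},\dots,e_{h})$ with equal sums, such that
$d_{0}>e_{0}$, $d_{h}<e_{h}$, and
\begin{align}
\label{e:den-d}
d_{j}+pj&<d_{k}+pk+1 &&(0\leq k<j\leq h-1),\\
\label{e:den-e}
e_{j}+pj&<e_{k}+pk+1 &&(1\leq j<k\leq h).
\end{align}
Its {\em sources} are the lattice points $(k,y)$ with
$e_{k}<y\leq d_{k}$, and its {\em sinks} are those with
$d_{k}<y\leq e_{k}$.  The {\em height} of a point $(x,y)$ is $y+px$.
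\end{defn}

Put $g_{k}=\sum_{j<k}(d_{j}-e_{j})$ for $0\leq k\leq h+1$, so that
$g_{0}=g_{h+1}=0$.  Adding \eqref{e:den-d} and \eqref{e:den-e} gives
$d_{j}-e_{j}<d_{k}-e_{k}+2$ for $0<k<j<h$.  Hence the sequence
$(g_{k})$ never rises after it has fallen.  In particular,
$g_{1},\dots,g_{h}$ are positive.

\begin{defn}\label{def:nest}
A {\em nest} is a sequence $\pi=(\pi_{1},\pi_{2},\dots)$ of lattice
paths with south and east steps, each ending with an east step, that
join the sources bijectively to the sinks and satisfy the following
conditions.
\begin{itemize}
\item[(i)] If $i<j$ and $\pi_{j}$ meets the line $x=k$, then so does
$\pi_{i}$.  On this line, the highest point of $\pi_{i}$ is strictly
below the highest point of $\pi_{j}$, and likewise for the lowest
points.
\item[(ii)] Every lattice point $(k,y)$ of a path, apart from the sink
of that path, has $y\leq d_{k}$.
\end{itemize}
\end{defn}

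\subsection{Parameterizing nests}
\label{ss:parameters}

Let $\mathcal{P}$ be the set of tuples
$\lambda=(\lambda^{(0)},\dots,\lambda^{(h)})$ of partitions with
$\ell(\lambda^{(k)})\leq\min(g_{k},g_{k+1})$, and let $|\lambda|$ be
the sum of all their parts.  For $\lambda\in\mathcal{P}$ and
$1\leq i\leq\max(g_{k},g_{k+1})$, put
\begin{equation}\label{e:y}
y_{k,i}=e_{k}-g_{k}+i-\lambda^{(k)}_{i}.
\end{equation}

\begin{lemma}\label{lem:nests}
Nests are in bijection with the tuples $\lambda\in\mathcal{P}$ such
that $y_{k,i}\geq y_{k+1,i}$ for all $0\leq k<h$ and $i\leq g_{k+1}$.
For these $k$ and $i$, the path $\pi_{i}$ runs south from
$(k,y_{k,i})$ to $(k,y_{k+1,i})$ and then steps east.
\end{lemma}

\begin{proof}
Counting sources and sinks shows that $g_{k}$ paths of a nest cross
from $x=k-1$ to $x=k$.  By (i), they are $\pi_{1},\dots,\pi_{g_{k}}$.
For $i\leq\max(g_{k},g_{k+1})$, let $(k,y_{k,i})$ be the highest point
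of $\pi_{i}$ on $x=k$.  Then $y_{k,i}$ increases strictly with $i$.
For $i>\min(g_{k},g_{k+1})$ these points are the sources or sinks on
$x=k$, so $y_{k,i}=e_{k}-g_{k}+i$.  If $g_{k}=g_{k+1}$, then (ii)
gives $y_{k,g_{k}}\leq d_{k}=e_{k}$.  In all cases \eqref{e:y} defines
a tuple $\lambda\in\mathcal{P}$, which satisfies the stated
inequalities.

Conversely, take such a $\lambda$.  The set $\{k\mid g_{k}\geq i\}$ is
an interval, so the runs in the statement join into a path $\pi_{i}$.
By \eqref{e:y}, these paths match the sources with the sinks.
Condition (i) holds because $y_{k,i}$ increases strictly with $i$ and
$y_{k+1,i}\leq y_{k,i}$.  Condition (ii) holds because
$y_{k,i}\leq e_{k}-g_{k}+g_{k+1}=d_{k}$ for $i\leq g_{k+1}$.
\end{proof}

\subsection{Statistics and LLT polynomials}
\label{ss:statistics}

The {\em area} of a nest is
\[
a(\pi)=\sum_{k=1}^{h}\sum_{i=1}^{g_{k}}(e_{k}-g_{k}+i-y_{k,i})=|\lambda|.
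\]
From now on, a point or step of $\pi$ is considered together with the
path it lies on, so shared points and steps are counted with
multiplicity.  A {\em dinv pair} $(U,S)$ consists of a non-sink
lattice point $U$ of $\pi$ and a south step $S$ of $\pi$ strictly to
its right, such that the height of $U$ lies between the heights of the
two ends of $S$.  The number of dinv pairs is $\dinv_{p}(\pi)$.

An ordered pair $(S,S')$ of south steps is
\begin{itemize}
\item {\em consecutive} if $S'$ directly follows $S$ on one path;
\item {\em stacked} if $S$ is on $\pi_{i}$, $S'$ is on $\pi_{i+1}$,
and the lower end of $S'$ is the upper end of $S$;
\item {\em attacking} if the height of the lower end of $S$ exceeds
that of the lower end of $S'$ by an amount strictly between $0$ and
$1$.
\end{itemize}
A {\em positive labeling} $T$ assigns positive integers to the south
steps, with $T(S)\leq T(S')$ on consecutive pairs and $T(S)<T(S')$ on
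stacked pairs.  The number of attacking pairs with $T(S)>T(S')$ is
$\inv(T)$.  A {\em negative labeling} $N$ and its statistic $\inv(N)$
are defined in the same way, with $<,\leq,\geq$ in place of
$\leq,<,>$.  Put
\[
\Gcal_{\nubold(\pi)}(X;q)=\sum_{T}q^{\inv(T)}\prod_{S}x_{T(S)}.
\]
This is the LLT polynomial of the tuple of skew diagrams
$\nubold(\pi)$ in \cite[\S 3.4]{Dens}, written on the nest itself.
That tuple has one diagram for each vertical line, whose rows are the
south runs on the line, and its semistandard tableaux are the positive
labelings.

We use the standard facts that an LLT polynomial is symmetric and that
\begin{equation}\label{e:omega-G}
\omega\,\Gcal_{\nubold(\pi)}(X;q)=\sum_{N}q^{\inv(N)}\prod_{S}x_{N(S)};
\end{equation}
see \cite{HHLRU,LLT} and \cite[Corollary~4.1.3]{Paths}.  Formula
\eqref{e:omega-G} is the usual consequence of standardization: the two
sums have the same expansion in fundamental quasisymmetric functions,
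with complementary descent sets.

\subsection{Main theorem}
\label{ss:main}

\begin{thm}[{\cite[Theorem~3.5.1]{Dens}}]\label{thm:main}
Let $(h,p,\dd,\ee)$ be a den, and cut $l=g_{1}+\dots+g_{h}$ variables
into blocks of sizes $g_{1},\dots,g_{h}$.  Let $R_{q}=R_{t}$ consist
of the positive roots whose indices lie in different blocks, and
$R_{qt}$ of those for which the two blocks are also non-adjacent.  Let
$H$ be the Catalanimal with these root sets and weight
\[
\beta=\big((d_{0}-e_{1})^{g_{1}},\dots,(d_{h-1}-e_{h})^{g_{h}}\big),
\]
where exponents denote repetition.  Then
\begin{equation}\label{e:main}
\Hcal(X)=\sum_{\pi}t^{a(\pi)}q^{\dinv_{p}(\pi)}\,
\Gcal_{\nubold(\pi)}(X;q^{-1}),
\end{equation}
summed over all nests in the den.  Setting $X=z_{1},\dots,z_{l}$ gives
formula \eqref{e:preview} for $H_{\pol}$.
\end{thm}

\section{Exchange operators and dual bases}
\label{s:exchange}

\subsection{Exchange operators}
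\label{ss:tau}

Let $s_{i}$ transpose positions $i$ and $i+1$, and let
$\xi=z_{i}/z_{i+1}$.  For $a\in\RR^{l}$ with $a_{i}-a_{i+1}\notin\ZZ$,
let $\delta$ be the fractional part of $a_{i+1}-a_{i}$, and define
\begin{equation}\label{e:tau}
\tau_{i}\,\zz^{a}
=\frac{(1-q\xi)\,\zz^{s_{i}a}-(1-q)\,\xi^{\delta}\zz^{a}}{1-\xi}.
\end{equation}
Extended linearly, $\tau_{i}$ commutes with multiplication by
symmetric Laurent polynomials and by real powers of
$z_{1}\cdots z_{l}$.  Since
$\xi^{\delta}\zz^{a}=\xi^{\lceil a_{i}-a_{i+1}\rceil}\zz^{s_{i}a}$,
the quotient is a finite sum.  Showing only positions $i$ and $i+1$,
we have, for $u>v$,
\begin{equation}\label{e:tau-explicit}
\begin{aligned}
\tau_{i}\,\zz^{(u,v)}&=\zz^{(v,u)}
  +(1-q)\sum_{0<n<u-v}\zz^{(v+n,\,u-n)},\\
\tau_{i}\,\zz^{(v,u)}&=q\,\zz^{(u,v)}
  +(q-1)\sum_{0<n<u-v}\zz^{(u-n,\,v+n)},
\end{aligned}
\end{equation}
with $n\in\ZZ$.  We call the first term on each right hand side the
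{\em leading term}.  In the other terms, the two entries have sum
$u+v$ and lie strictly between $v$ and $u$.  Their exponents therefore
have smaller Euclidean norm $\|\cdot\|$ than that of the leading term.

\begin{lemma}\label{lem:adjoint}
If $\tau_{i}\zz^{a}$ and $\tau_{i}\zz^{b}$ are defined, then
$\CT\big((\tau_{i}\zz^{a})\,\zz^{b}\Delta\big)
=\CT\big(\zz^{a}(\tau_{i}\zz^{b})\,\Delta\big)$.
\end{lemma}

\begin{proof}
Both sides vanish unless $s_{i}a+b\in\ZZ^{l}$.  In that case $a$ and
$b$ have the same $\delta$.  Write $\Delta=\Delta'(1-\xi)/(1-q\xi)$,
so that $\Delta'$ is $s_{i}$ invariant.  The left hand side becomes
\[
\CT\big(\zz^{s_{i}a+b}\Delta'\big)
-(1-q)\CT\Big(\frac{\xi^{\delta}\zz^{a+b}}{1-q\xi}\,\Delta'\Big),
\]
and both terms are symmetric in $a$ and $b$.
\end{proof}

\subsection{The functions $E_{A}$ and $F_{A}$}
\label{ss:EF}

Fix distinct cosets $C_{0},\dots,C_{h}$ of $\ZZ$ in $\RR$, called {\em
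columns}, and write $\col(u)=k$ for $u\in C_{k}$.  A {\em word} of
type $\nn$ is a vector $a\in\RR^{l}$ with $n_{k}$ entries in $C_{k}$
for each $k$.  It is {\em grouped} if
$\col(a_{1})\leq\dots\leq\col(a_{l})$.  Let $\widehat{a}$ be the
grouped rearrangement of $a$ in which the entries of each column keep
their order.  A {\em configuration} is a strictly decreasing word,
which we identify with its set of entries.

A {\em chain} for $a$ is a product $\tau=\tau_{i_{m}}\cdots\tau_{i_{1}}$
such that $s_{i_{1}},\dots,s_{i_{m}}$, applied in turn, carry $a$ to
$\widehat{a}$ and exchange entries from different columns at each
step.  This condition depends only on the sequence $(\col(a_{i}))$.
By \eqref{e:tau-explicit},
\begin{equation}\label{e:chain}
\tau\,\zz^{a}=q^{c}\,\zz^{\widehat{a}}
+(\text{terms with grouped exponents of smaller norm}),
\end{equation}
where $c=c(\tau,a)$ counts the steps that move a smaller entry to the
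right of a larger one.  Every entry of every exponent in
\eqref{e:chain} lies between $\min a$ and $\max a$.

A chain is {\em direct} if it exchanges no two entries twice.  It then
exchanges exactly the pairs $a_{i},a_{j}$ with $i<j$ and
$\col(a_{i})>\col(a_{j})$.  In particular $c=0$ if $a$ is a
configuration.

\begin{defn}\label{def:EF}
For a configuration $A$, choose a direct chain $\tau$ and put
$E_{A}=\Alt\tau\zz^{A}$.  The set $-A$ is a configuration for the
columns $-C_{0},\dots,-C_{h}$.  Put $F_{A}=\pm E_{-A}$, where the sign
is that of the permutation reversing each block.
\end{defn}

We will see in Proposition~\ref{prop:orthogonality} that the choice of
chain does not matter.  By \eqref{e:chain},
\begin{equation}\label{e:triangular}
E_{A}=\Alt\zz^{\widehat{A}}+\cdots,\qquad
F_{A}=\Alt\zz^{-\widehat{A}}+\cdots,
\end{equation}
where the omitted terms have exponents of smaller norm.  Let $V$ be
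the $\ZZ[q]$-module of $S_{\nn}$ antisymmetric finite sums of
monomials whose exponents are grouped words of type $\nn$.  A ball
contains only finitely many words, so \eqref{e:triangular} shows that
the $E_{A}$ are a basis of $V$.  Likewise the $F_{A}$ are a basis of
$\overline{V}$.

\subsection{Orthogonality}
\label{ss:orthogonality}

For $\phi\in V$ and $\psi\in\overline{V}$, define
\[
(\phi,\psi)=\frac{1}{|S_{\nn}|}\CT(\phi\,\psi\,\Dout).
\]

\begin{lemma}\label{lem:key}
Let $a$ be a weakly decreasing word and $\tau$ any chain for $a$.  If
every exponent in $\psi\in\overline{V}$ has norm at most $\|a\|$, then
\[
(\Alt\tau\zz^{a},\,\psi)
=q^{c(\tau,a)}\,\langle\zz^{-\widehat{a}}\rangle\,\psi .
\]
\end{lemma}

\begin{proof}
Being antisymmetric, $\psi$ is divisible by
$\prod_{\alpha\in R_{+}(\nn)}(1-\zz^{\alpha})$.  So
$\psi=\psi'\Din$ for a finite sum $\psi'$.  Newton polytopes add under
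multiplication, and $1-\zz^{\alpha}$ and $1-q\zz^{\alpha}$ have the
same one.  Hence $\psi'$ and $\psi$ have the same Newton polytope, and
the exponents in $\psi'$ also have norm at most $\|a\|$.

Let $\tau^{*}$ be the product of the factors of $\tau$ in the opposite
order.  By antisymmetry and Lemma~\ref{lem:adjoint},
\[
(\Alt\tau\zz^{a},\psi)
=\CT\big((\tau\zz^{a})\,\psi'\Delta\big)
=\CT\big(\zz^{a}\,(\tau^{*}\psi')\,\Delta\big).
\]
Apart from its constant term $1$, the series $\Delta$ contains only
monomials $\zz^{\gamma}$ with $\gamma$ a non-zero sum of positive
roots.  Since $a$ is weakly decreasing, $a\cdot\gamma\geq0$, and thus
$\|a+\gamma\|>\|a\|$.  The operator $\tau^{*}$ does not increase
norms, so only the constant term of $\Delta$ contributes.  We are left
with $\langle\zz^{-a}\rangle\,\tau^{*}\psi'$.

Only leading terms preserve the norm, so this coefficient comes
entirely from the monomial $\zz^{-\widehat{a}}$ of $\psi'$.  A step
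$(u,v)\mapsto(v,u)$ of $\tau$ corresponds to the step
$(-v,-u)\mapsto(-u,-v)$ of $\tau^{*}$, and both have leading
coefficient $q$ exactly when $u<v$.  Therefore
$\langle\zz^{-a}\rangle\,\tau^{*}\psi'
=q^{c(\tau,a)}\langle\zz^{-\widehat{a}}\rangle\,\psi'$.

Finally, $\widehat{a}$ is weakly decreasing on each block.  The same
norm argument, applied to $\Din$, gives
$\langle\zz^{-\widehat{a}}\rangle\,\psi
=\CT(\zz^{\widehat{a}}\,\psi'\Din)
=\langle\zz^{-\widehat{a}}\rangle\,\psi'$.
\end{proof}

\begin{prop}\label{prop:orthogonality}
{\rm (i)} For configurations $A,B$ of type $\nn$, we have
$(E_{A},F_{B})=\delta_{A,B}$.

\noindent {\rm (ii)} If $a$ is a weakly decreasing word and $\tau$ is
any chain for $a$, then $\Alt\tau\zz^{a}$ equals $q^{c(\tau,a)}E_{a}$
if the entries of $a$ are distinct, and is zero otherwise.
\end{prop}

\begin{proof}
Let $\phi=\Alt\tau\zz^{a}$ as in (ii).  If $\|B\|\leq\|a\|$, then
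Lemma~\ref{lem:key} and \eqref{e:triangular} give
\begin{equation}\label{e:pairing}
(\phi,F_{B})=q^{c(\tau,a)}\,\delta_{a,B}.
\end{equation}
If $\|B\|>\|a\|$, apply Lemma~\ref{lem:key} with the columns $-C_{k}$,
the configuration $-B$, and $\psi=\phi$.  It shows that $(\phi,F_{B})$
is, up to sign, the coefficient in $\phi$ of a monomial whose exponent
has norm $\|B\|$.  This is zero, so \eqref{e:pairing} holds for all
$B$.  Taking $\phi=E_{A}$ gives (i).  By (i), the numbers
$(\phi,F_{B})$ are the coordinates of $\phi$ in the basis $(E_{B})$,
which gives (ii).
\end{proof}

\subsection{Pieri rule}
\label{ss:Pieri}

Given a subset $I$ of a configuration $A$, subtract $1$ from each
element of $I$.  If the $l$ resulting numbers are distinct, we call
$I$ a {\em move} and write $A^{I}$ for the new configuration.  Let
$\kappa(A,I)$ be the number of pairs $(u,v)$ with
\begin{equation}\label{e:kappa}
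u\in I,\qquad v\in A\setminus I,\qquad u-1<v<u,\qquad
\col(v)<\col(u).
\end{equation}

\begin{prop}\label{prop:Pieri}
We have $\el_{m}(\zbar)\,E_{A}=\sum_{I}q^{\kappa(A,I)}E_{A^{I}}$,
summed over the moves $I$ of size $m$.
\end{prop}

\begin{proof}
Let $\tau$ be a direct chain for $A$.  Since $\el_{m}(\zbar)$ commutes
with $\tau$ and $\Alt$, the left hand side is
$\sum_{|I|=m}\Alt\tau\zz^{b}$, where $b=b(I)$ is the word $A$ with the
entries in $I$ lowered by $1$ in place.

Fix $I$, and let $a$ be the weakly decreasing rearrangement of $b$.
The pairs $i<j$ with $b_{i}<b_{j}$ are the pairs of entries $(u-1,v)$,
for $u$ and $v$ satisfying the first three conditions in
\eqref{e:kappa}.  We can pass from $a$ to $b$ by exchanging each of
these pairs once.  Each such step moves the larger entry to the right,
and the two entries differ by less than $1$.  The sum in
\eqref{e:tau-explicit} is then empty, so $\zz^{b}=\tau'\zz^{a}$ for
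the corresponding product $\tau'$ of exchange operators.

Now $\tau\tau'$ is a chain for $a$.  The steps of $\tau'$ contribute
nothing to $c(\tau\tau',a)$.  Those of $\tau$ contribute one for each
of the above pairs with $\col(u)>\col(v)$.  Thus
$c(\tau\tau',a)=\kappa(A,I)$, and
Proposition~\ref{prop:orthogonality}(ii) evaluates
$\Alt\tau\zz^{b}=\Alt\tau\tau'\zz^{a}$ as claimed.
\end{proof}

\section{Cauchy identity}
\label{s:Cauchy}

\subsection{Removing a variable}
\label{ss:remove}

Fix an origin $o_{k}\in C_{k}$ in each column.  For a tuple
$\lambda=(\lambda^{(0)},\dots,\lambda^{(h)})$ of partitions with
$\ell(\lambda^{(k)})\leq n_{k}$, define the configuration
\[
A(\lambda,\nn)=\{\,o_{k}+i-\lambda^{(k)}_{i}\mid
0\leq k\leq h,\ 1\leq i\leq n_{k}\,\}.
\]
Let $D_{\nn}=\Alt\zz^{a}$, where $a$ is the grouped form of
$A(\varnothing,\nn)$, and put
\[
P^{\nn}_{\lambda}=E_{A(\lambda,\nn)}/D_{\nn},\qquad
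Q^{\nn}_{\lambda}=F_{A(\lambda,\nn)}/\overline{D_{\nn}}.
\]
These are $S_{\nn}$ invariant Laurent polynomials with integer
exponents, homogeneous of degrees $-|\lambda|$ and $|\lambda|$
respectively.  We define both to be zero if
$\ell(\lambda^{(k)})>n_{k}$ for some $k$.

\begin{lemma}\label{lem:remove}
Suppose that $n_{k}>0$, and let $\nn'$ be $\nn$ with $n_{k}$ decreased
by $1$.

\noindent {\rm (i)} If $o_{j}+n_{j}<o_{k}+n_{k}$ for all $j>k$ with
$n_{j}>0$, then $P^{\nn}_{\lambda}$ is a polynomial in the letters of
$\overline{Z_{k}}$, and setting one of these letters to zero gives
$P^{\nn'}_{\lambda}$.

\noindent {\rm (ii)} If $o_{j}+n_{j}<o_{k}+n_{k}$ for all $j<k$ with
$n_{j}>0$, then $Q^{\nn}_{\lambda}$ is a polynomial in the letters of
$Z_{k}$, and setting one of these letters to zero gives
$Q^{\nn'}_{\lambda}$.
\end{lemma}

\begin{proof}
(i) We may assume that $A=A(\lambda,\nn)$ is defined.  Let
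$v=o_{k}+n_{k}$.  If $\ell(\lambda^{(k)})<n_{k}$, then $v\in A$ and
$A\setminus\{v\}=A(\lambda,\nn')$.  Otherwise $v\notin A$.  Write $A$
as $(A',v,A'')$ or $(A',A'')$, where the entries of $A'$ are greater
than $v$ and those of $A''$ are less than $v$.  By hypothesis, $A'$
lies in columns $<k$.  Compute $E_{A}$ with the following direct
chain.
\begin{enumerate}
\item Group $A''$, obtaining $(L,L')$ with $L$ in columns $<k$ and
$L'$ in columns $\geq k$.
\item If $v\in A$, move $v$ to the right past $L$.
\item Group $(A',L)$.
\end{enumerate}

Stage (1) produces only entries less than $v$ in the positions of
$A''$.  In stage (2), by \eqref{e:tau-explicit}, each step either
moves $v$ one place to the right with coefficient $1$, or replaces $v$
and its neighbor by two entries less than $v$.  In the second case,
the remaining steps of this stage involve only entries less than $v$.
Stage (3) does not touch the blocks $Z_{k},\dots,Z_{h}$.

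It follows that in $\tau\zz^{A}$ every variable of $Z_{k}$ has
exponent less than $v$, except that the first one, $\zeta$, has
exponent $v$ in some terms when $v\in A$.  The coefficient of
$\zeta^{v}$ is then the result of stages (1) and (3) on $(A',A'')$,
and these form a direct chain for $A\setminus\{v\}$.  Antisymmetrizing
gives
\[
E_{A}=\zeta^{v}E_{A\setminus\{v\}}+(\text{lower powers of }\zeta),
\]
with the first term absent if $v\notin A$.  Also
$D_{\nn}=\zeta^{v}D_{\nn'}+(\text{lower powers of }\zeta)$.  Comparing
the highest powers of $\zeta$ in $E_{A}=D_{\nn}P^{\nn}_{\lambda}$
proves (i).

(ii) By \eqref{e:tau}, the substitution $z_{i}\mapsto z_{l+1-i}^{-1}$
conjugates $\tau_{i}$ to $\tau_{l-i}$.  It sends $E_{-A}$ to the
function $E_{A}$ formed with the columns listed in the opposite order.
Hence it sends $Q^{\nn}_{\lambda}$ to the corresponding function $P$
for that order, and (ii) follows from (i).
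\end{proof}

\subsection{Cauchy identity}
\label{ss:Cauchy}

\begin{thm}\label{thm:Cauchy}
Let $\xx$ and $\yy$ have blocks $X_{k}$ and $Y_{k}$ of sizes
$r_{k}\geq0$ and $r'_{k}\geq0$, for $0\leq k\leq h$.  Assume that
\begin{equation}\label{e:Cauchy-hyp}
\begin{aligned}
o_{j}+r_{j}&<o_{k}+r_{k}+1 &&\text{whenever $j>k$ and $r_{j}>0$},\\
o_{j}+r'_{j}&<o_{k}+r'_{k}+1 &&\text{whenever $j<k$ and $r'_{j}>0$}.
\end{aligned}
\end{equation}
Then, as power series in $\yy$,
\begin{equation}\label{e:Cauchy}
\sum_{\lambda}P^{\rr}_{\lambda}(\xx)\,Q^{\rr'}_{\lambda}(\yy)
=\prod_{j\leq k}\Omega[Y_{j}\overline{X_{k}}]\,
 \prod_{j<k}\Omega[-q\,Y_{j}\overline{X_{k}}].
\end{equation}
\end{thm}

\begin{proof}
Call the right hand side $K(\xx,\yy)$.  Choose $\theta\in\RR$ so large
that $n_{k}=\lfloor\theta-o_{k}\rfloor$ is at least $r_{k}$ and
$r'_{k}$ for every $k$.  We first prove \eqref{e:Cauchy} with $\nn$ in
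place of both $\rr$ and $\rr'$.

The $A(\lambda,\nn)$ are exactly the configurations of type $\nn$ with
all entries at most $\theta$.  Chains preserve this bound.  By
\eqref{e:triangular}, the corresponding $E_{A}$ are therefore a basis
of the part of $V$ in which all entries of all exponents are at most
$\theta$.  Dividing by $D_{\nn}$, we see that the $P^{\nn}_{\lambda}$
are a basis of the $S_{\nn}$ invariant polynomials in $\zbar$.  In the
same way, each $Q^{\nn}_{\lambda}$ is a polynomial in $\zz$.  By
\eqref{e:integral} and Proposition~\ref{prop:orthogonality}(i),
\[
\int P^{\nn}_{\lambda}\,Q^{\nn}_{\mu}\,\Dout=\delta_{\lambda,\mu}.
\]
The coefficient of $P^{\nn}_{\lambda}(\zz)$ in $K(\zz,\yy)$ is thus
\[
\int Q^{\nn}_{\lambda}(\zz)\,K(\zz,\yy)\,\Dout
=\int Q^{\nn}_{\lambda}(\zz)\prod_{k}\Omega[Y_{k}\overline{Z_{k}}]
\prod_{j<k}\Omega[(1-q)(Y_{j}-Z_{j})\overline{Z_{k}}].
\]
Expand in powers of $q$ and $\yy$, and evaluate $\int$ one block at a
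time.  For a single block, the classical Cauchy identity gives
$\int f(Z)\,\Omega[Y\overline{Z}]=f(Y)$ for every symmetric polynomial
$f$.  The only factor containing $\overline{Z_{0}}$ is
$\Omega[Y_{0}\overline{Z_{0}}]$.  So the first block replaces $Z_{0}$
by $Y_{0}$, and all factors with $j=0$ become $1$.  The same then
happens for $Z_{1},\dots,Z_{h}$ in turn.  The result is
$Q^{\nn}_{\lambda}(\yy)$, as required.

Next, set letters of $\overline{X_{k}}$ to zero one at a time until
$r_{k}$ remain, taking the blocks in the order $k=h,h-1,\dots,0$.
When a letter is removed from block $k$, its current size is at least
$r_{k}+1$, and each block $j>k$ has size $r_{j}$.  By
\eqref{e:Cauchy-hyp}, Lemma~\ref{lem:remove}(i) applies at every step,
so $P^{\nn}_{\lambda}$ becomes $P^{\rr}_{\lambda}$.  Doing the same to
the $Y_{k}$ in the order $k=0,1,\dots,h$ turns $Q^{\nn}_{\lambda}$
into $Q^{\rr'}_{\lambda}$, by Lemma~\ref{lem:remove}(ii).  The product
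$K$ keeps its form, and \eqref{e:Cauchy} follows.
\end{proof}

\begin{example}
Take $h=1$, $(o_{0},o_{1})=(0,\frac12)$, $\rr=(2,1)$ and $\rr'=(1,2)$.
For $\lambda=((1),\varnothing)$ we have
$A(\lambda,\rr)=(2,\frac32,0)$ and
\[
\tau_{2}\,\zz^{(2,3/2,0)}=\zz^{(2,0,3/2)}+(1-q)\,\zz^{(2,1,1/2)}.
\]
So $P^{\rr}_{\lambda}=x_{1}^{-1}+x_{2}^{-1}+(1-q)x_{3}^{-1}$, while
$Q^{\rr'}_{\lambda}=y_{1}$.  For $\lambda=(\varnothing,(1))$ we find
$P^{\rr}_{\lambda}=x_{3}^{-1}$ and $Q^{\rr'}_{\lambda}=y_{2}+y_{3}$.
The two products add up to
$Y_{0}\overline{X_{0}}+(1-q)Y_{0}\overline{X_{1}}+Y_{1}\overline{X_{1}}$,
which is the linear term of $K$.
\end{example}

\section{Proof of the main theorem}
\label{s:proof}

\subsection{The Catalanimal as a sum of matrix coefficients}
\label{ss:matrix}

Fix a den, and let $C_{k}=pk+\ZZ$ be the set of heights of the lattice
points on $x=k$.  These columns are distinct because $p$ is
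irrational.  Put
\[
o_{k}=e_{k}-g_{k}+pk,\qquad
\rr=(g_{1},\dots,g_{h},0),\qquad \rr'=(0,g_{1},\dots,g_{h}).
\]
Then $o_{k}+r_{k}=d_{k}+pk$ and $o_{k}+r'_{k}=e_{k}+pk$, so conditions
\eqref{e:Cauchy-hyp} are precisely \eqref{e:den-d} and
\eqref{e:den-e}.  For $\lambda\in\mathcal{P}$, define two
configurations of type $\rr$ by
\[
A_{\lambda}=A(\lambda,\rr)=\{y_{k,i}+pk\},\qquad
B_{\lambda}=A(\lambda,\rr')-p=\{y_{k+1,i}+pk\},
\]
where $0\leq k<h$ and $1\leq i\leq g_{k+1}$.  If $\lambda$ corresponds
to a nest, these are the heights at which its south runs begin and
end, including runs of length zero.

\begin{prop}\label{prop:matrix}
For the Catalanimal of Theorem~\ref{thm:main} and any symmetric
function $f$,
\[
\langle\Hcal,f\rangle=\sum_{\lambda\in\mathcal{P}}t^{|\lambda|}\,
\big(f(\zbar)\,E_{A_{\lambda}},\,F_{B_{\lambda}}\big).
\]
\end{prop}

\begin{proof}
Let $Z_{0},\dots,Z_{h-1}$ be the blocks of sizes $g_{1},\dots,g_{h}$.
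In \eqref{e:Cauchy}, take $X_{k}=Z_{k}$ and $Y_{k+1}=tZ_{k}$ for
$0\leq k<h$; the blocks $X_{h}$ and $Y_{0}$ are empty.  This gives
\begin{equation}\label{e:specialized}
\sum_{\lambda\in\mathcal{P}}t^{|\lambda|}
P^{\rr}_{\lambda}(\zz)\,Q^{\rr'}_{\lambda}(\zz)
=\frac{\prod_{\alpha\in R_{qt}}(1-qt\,\zz^{\alpha})}
{\prod_{\alpha\in R_{t}}(1-t\zz^{\alpha})}.
\end{equation}
Translation by $-p$ takes $C_{k+1}$ to $C_{k}$ and preserves the order
of the occupied columns.  Since the $\tau_{i}$ commute with real
powers of $z_{1}\cdots z_{l}$, we have
$F_{B_{\lambda}}=(z_{1}\cdots z_{l})^{p}F_{A(\lambda,\rr')}$.

On the block $Z_{k}$, the largest exponents in $D_{\rr}$ and
$D_{\rr'}$ are $d_{k}+pk$ and $e_{k+1}+p(k+1)$.  Hence
$(z_{1}\cdots z_{l})^{p}\,\overline{D_{\rr'}}
=\zz^{\beta}\,\overline{D_{\rr}}$, and so
\[
E_{A_{\lambda}}F_{B_{\lambda}}
=\zz^{\beta}\,P^{\rr}_{\lambda}\,Q^{\rr'}_{\lambda}\,
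D_{\rr}\overline{D_{\rr}}.
\]
By \eqref{e:integral}, with $\nn=\rr$, it follows that
\[
\big(f(\zbar)E_{A_{\lambda}},F_{B_{\lambda}}\big)
=\CT\Big(f(\zbar)\,\zz^{\beta}P^{\rr}_{\lambda}Q^{\rr'}_{\lambda}\,
\frac{\prod_{\alpha\in R_{+}}(1-\zz^{\alpha})}
{\prod_{\alpha\in R_{q}}(1-q\zz^{\alpha})}\Big).
\]
Multiply by $t^{|\lambda|}$ and sum using \eqref{e:specialized}.  The
result is the right hand side of \eqref{e:H-CT}.
\end{proof}

\subsection{Proof of the combinatorial formula}
\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to pair both sides of \eqref{e:main} with each
$\el_{\mu}=\el_{\mu_{1}}\cdots\el_{\mu_{m}}$.  By \eqref{e:omega-G},
$\langle\Gcal_{\nubold(\pi)}(X;q^{-1}),\el_{\mu}\rangle$ is the sum of
$q^{-\inv(N)}$ over the negative labelings $N$ of {\em content} $\mu$,
that is, with $\mu_{j}$ labels equal to $j$.  In view of
Proposition~\ref{prop:matrix}, we must show that
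\begin{equation}\label{e:goal}
\big(\el_{\mu}(\zbar)E_{A_{\lambda}},F_{B_{\lambda}}\big)
=\sum_{N\text{ of content }\mu}q^{\dinv_{p}(\pi)-\inv(N)}
\end{equation}
if $\lambda$ corresponds to a nest $\pi$, and that the left hand side
vanishes for all other $\lambda\in\mathcal{P}$.

By Propositions \ref{prop:orthogonality}(i) and \ref{prop:Pieri}, the
left hand side is a sum over sequences of moves $I_{1},\dots,I_{m}$ of
sizes $\mu_{1},\dots,\mu_{m}$ leading from $A_{\lambda}$ to
$B_{\lambda}$.  A sequence contributes $q^{\kappa}$, where $\kappa$ is
the sum of the statistics \eqref{e:kappa} of its moves.  Regard the
elements of $A_{\lambda}$ as particles at lattice points, and $I_{j}$
as the set of particles that step south at time $j$.  Particles on one
vertical line never collide, so they keep their order.  The $i$-th
lowest on $x=k$ therefore travels from $(k,y_{k,i})$ to
$(k,y_{k+1,i})$.  By Lemma~\ref{lem:nests}, this is possible only if
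$\lambda$ corresponds to a nest $\pi$, and then each particle
traverses one south run of $\pi$.

Label each south step by the time at which it is taken.  The labels
have content $\mu$ and increase strictly along each run.  Any such
labeling $N$ prescribes a motion of the particles.  This motion has a
collision exactly when the particle on some $\pi_{i+1}$ reaches a
point before the particle on $\pi_{i}$ has stepped south from it, that
is, when $N(S)>N(S')$ for some stacked pair $(S,S')$.  The sequences
of moves thus correspond to the negative labelings of content $\mu$.

It remains to show that $\kappa=\dinv_{p}(\pi)-\inv(N)$.  For a dinv
pair $(U,S)$, let $S^{+}$ and $S^{-}$ be the south steps entering and
leaving $U$ on its path.  If they do not exist, put $N(S^{+})=-\infty$
and $N(S^{-})=\infty$, respectively.  By \eqref{e:kappa}, $\kappa$
counts the dinv pairs for which a particle rests at $U$ while $S$ is
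taken, that is, for which
\[
N(S^{+})<N(S)<N(S^{-}).
\]
Since $N(S^{+})<N(S^{-})$, every other dinv pair satisfies exactly one
of $N(S^{+})\geq N(S)$ and $N(S)\geq N(S^{-})$.  Now $(S^{+},S)$ and
$(S,S^{-})$ are attacking pairs whenever the steps exist.  Each
attacking pair arises in this way from exactly one dinv pair: its two
steps lie on different vertical lines, $S$ is the one on the right,
and $U$ is the end of the other step whose height lies between those
of the ends of $S$.  So the dinv pairs not counted by $\kappa$ are in
bijection with the attacking pairs counted by $\inv(N)$.  This proves
\eqref{e:goal}, and with it the theorem.
\end{proof}

\end{document}
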